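\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{mydef}{Definition}
\newtheorem{mylem}{Lemma}
\newtheorem{mythm}{Theorem}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\exc}{exc}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Fq}{\mathbb{F}_q}
\title{Rational exponents for a single forbidden hypergraph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\paragraph*{Abstract\\}
Fitch proved that for each rational $r\in[0,k-1]$ some finite family of $k$-graphs has Tur\'an number $\Theta(n^{k-r})$. Liu and Dai recently showed that one $k$-graph is enough when $r\le 1$. We prove that one $k$-graph is enough for all rationals $r\in[0,r_0]$ as soon as $k$ is large in terms of $r_0$, and also whenever $k\ge 44r/(r-\lfloor r\rfloor)$. In the other direction, no single $k$-graph with $k\geq3$ has an exponent strictly between $\lfloor k/2\rfloor$ and $\lfloor k/2\rfloor+1$. This completes the list of rational exponents for $k=3$ and $k=4$.

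\section{Introduction}

\paragraph{Definitions:}
A \emph{$k$-graph} $G$ consists of a set of vertices and a collection of $k$-element sets of vertices, its \emph{edges}. We write $|G|$ and $e(G)$ for the numbers of vertices and edges. For a $k$-graph $F$, $\ex(n,F)$ is the largest number of edges in a $k$-graph on $n$ vertices with no subgraph isomorphic to $F$.

A number $r$ is \emph{$k$-realisable} if a single $k$-graph $F$ satisfies $\ex(n,F)=\Theta(n^{k-r})$.

A \emph{sunflower} is a hypergraph with at least two edges, any two of which meet in the same set, its \emph{kernel}.

\medskip
In 1986, Frankl \cite{Frankl} showed that every rational number which is at least $1$ is the exponent of a finite family of hypergraphs of some uniformity. In 1987, Frankl and F\"uredi \cite{FF87} showed that a $k$-uniform sunflower with a kernel of size $t$ has Tur\'an number $\Theta(n^{\max(t,k-t-1)})$. In particular the integers $1,\dots,\lceil k/2\rceil$ are $k$-realisable.

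In 2015, Bukh and Conlon \cite{BC} obtained every rational exponent in $[1,2]$ from a finite family of graphs. In 2016, Fitch \cite{Fitch} extended this to each fixed uniformity: for every rational $r\in[0,k-1]$, some finite family of $k$-graphs has Tur\'an number $\Theta(n^{k-r})$.

In 2026, the family of Bukh and Conlon was replaced by a single graph. The proof was produced by the model GPT-6 Astra and is presented by Conlon, Janzer, Jiang, Kim, Lee, Liu, Longbrake and Yepremyan \cite{CJ}. Liu and Dai \cite{LD} then asked how much of Fitch's range can be obtained from a single $k$-graph. They proved that all rationals in $[0,1]$ are $k$-realisable and that, for $k\ge4$, none in $(\lceil k/2\rceil,k-1]$ is. They left the interval $1<r\le\lceil k/2\rceil$ unresolved, and we know of no earlier example with a non-integer $r>1$.

Our main result replaces $[0,1]$ by an arbitrarily long interval.

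\begin{mythm}\label{main}
For every positive integer $r_0$ there is a $k_0$ such that, for all $k\ge k_0$, every rational $r\in[0,r_0]$ is $k$-realisable.
\end{mythm}

Section 2 describes the forbidden hypergraph. It is assembled from copies of a graph supplied by \cite{CJ}, with extra edges that restrict where the vertices of that graph can be placed in a $k$-partite host.

Section 3 proves the lower bound. We use the random algebraic method \cite{Bukh,BC}, with the equations combined so that $p^2$ of them make many different pairs of parts sparse.

Section 4 proves the upper bound, using delta-systems and an entropy inequality.

Our $k_0$ comes from Ramsey's theorem and is enormous. In Section 5, a different hypergraph gives a linear bound, unless $r$ is only slightly larger than an integer.

\begin{mythm}\label{linear}
Let $r>1$ be a rational number that is not an integer. Then $r$ is $k$-realisable for all $k\ge 44r/(r-\lfloor r\rfloor)$.
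\end{mythm}

So the $k$-realisable numbers include all rationals in a union of intervals of total length $k/88-O(1)$, which is a constant proportion of Fitch's range. Section 6 turns to the far end of the range.

\begin{mythm}\label{gap}
Let $k\ge3$ and let $F$ be a $k$-graph with at least two edges. Then either $\ex(n,F)=\Theta(n^{\lfloor k/2\rfloor})$ or $\ex(n,F)=\Omega(n^{\lfloor k/2\rfloor+1})$.
\end{mythm}

\begin{mythm}\label{five}
Every rational $r\in[5/4,2]$ is $5$-realisable.
\end{mythm}

Observation: Theorem \ref{gap} excludes $\lceil k/2\rceil-1<r<\lceil k/2\rceil$, and sunflowers realise both endpoints. Together with \cite{LD}, it shows that for $k=3$ and $k=4$ the $k$-realisable rationals are exactly those in $[0,1]\cup\{2\}$. For $k=5$ only $1<r<5/4$ is undecided. We do not determine the full set for any $k\ge5$.

\paragraph{Notation:}
The parts of a $k$-partite $k$-graph are indexed by $[k]=\{1,\dots,k\}$. We use repeatedly that every $k$-graph has a $k$-partite subgraph with a $k!/k^k$ proportion of its edges. A \emph{new} vertex is one not used earlier in the construction. Entropy and mutual information are written $\mathbb H$ and $\mathbb I$. Implied constants never depend on $n$ or on the field size $q$.

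\subsection*{Rooted graphs and algebraic geometry}

\begin{mydef}
A \emph{rooted graph} $\Phi$ is a graph with a non-empty proper subset of its vertices marked as \emph{roots}. Its \emph{power} $\Phi^s$ consists of $s$ copies of $\Phi$ that share their roots and are otherwise disjoint. We call $\Phi$ \emph{$\varepsilon$-balanced} if every set $S$ of non-roots meets at least $|S|/\varepsilon$ edges.
\end{mydef}

\begin{mythm}[{\cite[Section 2]{CJ}}]\label{graphs}
For every rational $\varepsilon\in(0,1)$ there is a connected, bipartite, $\varepsilon$-balanced rooted graph $\Phi$ such that $\ex(n,\Phi^s)=O(n^{2-\varepsilon})$ for every $s$, and $\ex(n,\Phi^s)=\Theta(n^{2-\varepsilon})$ for every large $s$.
\end{mythm}

We need two facts from \cite{BC}. The second is a consequence of the Lang--Weil bound.

\begin{mylem}\label{interp}
If $q>\binom h2$ and $d\ge h-1$, then a uniformly random polynomial over $\Fq$ of degree at most $d$ takes independent uniform values at any $h$ distinct points.
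\end{mylem}

\begin{mylem}\label{dich}
For every $K$ there is a $c$ such that the following holds for all large $q$. If $N\le K$ and each of $W,D\subseteq\Fq^N$ is the common zero set of at most $K$ polynomials of degree at most $K$, then $|W\setminus D|\le c$ or $|W\setminus D|\ge q/2$.
\end{mylem}

\subsection*{Delta-systems}

Parts (a) and (b) of the next lemma are due to F\"uredi \cite{Furedi}. We give the proof because we need to keep a given partition and to add part (c), which is used only in Section 5.

\begin{mylem}\label{delta}
For all $M\ge k$ there is a $c>0$ with the following property. For any $\tau$, every $k$-partite $k$-graph has a subgraph $G$, with at least a $c$ proportion of its edges, and a union-closed family $\M$ of subsets of $[k]$ containing $\emptyset$, such that:

(a) The set of parts in which any two edges of $G$ differ belongs to $\M$.

(b) Given an edge $E$, a set $D\in\M$ and at most $M$ forbidden vertices, some edge agrees with $E$ outside $D$ and, in the parts of $D$, avoids both $E$ and the forbidden vertices.

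(c) For $B\subseteq[k]$ and $v\in[k]\setminus B$, let $d_{B,v}(E)$ count the vertices of part $v$ used by the edges that agree with $E$ outside $B\cup\{v\}$. Either $d_{B,v}(E)>\tau$ for all $E$, and we call $(B,v)$ \emph{thick}, or $d_{B,v}(E)\le\tau$ for all $E$, and we call it \emph{thin}.
\end{mylem}

\paragraph*{Proof:}
Let $\M$ consist of $\emptyset$ and the sets in which two edges differ. One at a time, delete any edge at which, in the current subgraph, (b) fails for some $D\in\M$, or $d_{B,v}\le\tau$ for some pair that was not thin at the start. If half of the edges survive, then (a)--(c) hold, and applying (b) twice shows that $\M$ is union-closed.

Otherwise a constant proportion of the edges were deleted for the same reason, and we restrict to those edges. If the reason is $(B,v)$, group them by their vertices outside $B\cup\{v\}$. Each group was entirely present when its first edge was deleted, so $(B,v)$ is now thin. If the reason is $D$, group them by their vertices outside $D$. By the same argument, all edges of a group meet one set of at most $M+k$ vertices in the parts of $D$. Keep only the edges through the most popular of these vertices. Now no two edges differ exactly in $D$.

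Neither gain can be undone by deleting edges, so we succeed after boundedly many restarts. \hfill$\Box$

\medskip
We call such a $G$ \emph{homogeneous}, and refer to (b) as \emph{refreshing} $D$. If the parts have size at most $n$, then (a) gives
\begin{equation}\label{null}
e(G)\le n^{k-|N|}\quad\text{whenever $N\subseteq[k]$ contains no non-empty member of $\M$.}
\end{equation}

\section{The hypergraph}

The case $r=0$ of Theorem \ref{main} is in \cite{LD}, so let $0<r\le r_0$. Put
\[
p=r_0+1,\qquad \varepsilon=\frac{r}{p(p-r)}\in(0,1),\qquad \theta=\frac r{p^2}.
\]
These satisfy
\begin{equation}\label{param}
\frac1\theta=\frac1\varepsilon+p,\qquad \frac{p}{1+p\varepsilon}=p-r .
\end{equation}
Take $\Phi$ from Theorem \ref{graphs} for this $\varepsilon$, and let $H=\Phi^s$, where $s$ will be chosen in Section 3. Let $H_1$ and $H_2$ be the two vertex classes of $H$.

\begin{mydef}
Let $E$ be an edge, let $X,Y\subseteq E$ be disjoint $p$-sets, and put $Z=E\setminus(X\cup Y)$. To attach a \emph{gadget} to $(E;X,Y)$, take a copy of $H$ on new vertices and add:
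\begin{itemize}
\item for each edge $uv$ of $H$, an edge made of $Z\cup\{u,v\}$ and $2p-2$ new vertices;
\item for each $u\in H_1$, an edge made of $Z\cup Y\cup\{u\}$ and $p-1$ new vertices;
\item for each $v\in H_2$, an edge made of $Z\cup X\cup\{v\}$ and $p-1$ new vertices.
\end{itemize}
\end{mydef}

In a $k$-partite host, the last two kinds of edge force $H_1$ into the parts occupied by $X$, and $H_2$ into the parts occupied by $Y$.

Let $m=\lfloor (k+1)/(4p-2)\rfloor+1$. Then $m(2p-1)>\lceil k/2\rceil$, while $k-m(4p-3)\to\infty$ as $k\to\infty$.

\begin{mydef}
The $k$-graph $F$ is built as follows. Start with an edge $E_0$ containing disjoint sets $Q_1,\dots,Q_m$, each of size $4p-3$. For each $1\le i<m$, add the edge
\[
E_i=\big(E_0\setminus(Q_i\cup Q_{i+1})\big)\cup Q_i'\cup Q_i'',
\]
where $Q_i'$ and $Q_i''$ each consist of $4p-3$ new vertices. Then attach a gadget to $(E_i;X,Y)$ for all $p$-sets $X\subseteq Q_i'$ and $Y\subseteq Q_i''$.
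\end{mydef}

\subsection{Some gadget always lies across a balanced cut}

\begin{mylem}\label{cut}
Colour the parts of a $k$-partite $k$-graph with two colours, each used at most $\lceil k/2\rceil$ times. Every copy of $F$ in it has a gadget whose set $X$ lies in parts of one colour and whose set $Y$ lies in parts of the other.
\end{mylem}

\paragraph*{Proof:}
Each $Q_i$ has a majority colour, which appears in it at least $2p-1$ times. Since $m(2p-1)>\lceil k/2\rceil$, the majority colours are not all equal. So for some $i$, each colour appears at least $2p-1$ times in $Q_i\cup Q_{i+1}$. The same holds for $Q_i'\cup Q_i''$, which occupies the same parts.

Say that $Q_i'$ has $p$ vertices of the first colour. If $Q_i''$ has $p$ of the second, we are done. If not, then $Q_i''$ has at least $p$ of the first colour and $Q_i'$ has at least $p$ of the second. \hfill$\Box$

\section{The lower bound}

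Form $\Phi^+$ from $\Phi$ by adding $p$ roots joined to all of the first vertex class and $p$ roots joined to all of the second. Each non-root gains $p$ edges, so $\Phi^+$ is $\theta$-balanced by \eqref{param}. Write $\theta=a/b$ and put
\[
h=b(k+|\Phi^+|)+ap^2+1,\qquad d=h\,e(\Phi^+).
\]

Let $q$ be a large prime and let $V_1,\dots,V_k$ be disjoint copies of $\Fq^b$. Split $[k]$ into sets $A$ and $B$ of sizes $\lceil k/2\rceil$ and $\lfloor k/2\rfloor$, and regard $1,\dots,k$ as elements of $\Fq$. For $\alpha\in A$ and $\beta\in B$, choose a map $\psi_{\alpha\beta}\colon V_\alpha\times V_\beta\to\Fq^a$. All coordinates of all these maps are independent, uniformly random polynomials of degree at most $d$.

Let $(x_1,\dots,x_k)\in V_1\times\dots\times V_k$ be an edge of $P$ if
\begin{equation}\label{tensor}
\sum_{\alpha\in A}\sum_{\beta\in B}f(\alpha)g(\beta)\,\psi_{\alpha\beta}(x_\alpha,x_\beta)=0
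\end{equation}
for all one-variable polynomials $f,g$ of degree less than $p$. It is enough to check monomials $f,g$. Being an edge therefore imposes $ap^2$ homogeneous linear conditions on the random coefficients, and $\mathbb E\,e(P)\ge q^{bk-ap^2}$.

\paragraph{Isolating a pair of parts\\}
Fix $p$-sets $X\subseteq A$ and $Y\subseteq B$, and a tuple $z$ with one vertex in each part outside $X\cup Y$. Given $\alpha\in X$ and $\beta\in Y$, take $f$ equal to $1$ at $\alpha$ and $0$ on the rest of $X$, and take $g$ similarly for $\beta$ and $Y$. For an edge containing $z$, equation \eqref{tensor} becomes
\begin{equation}\label{pair}
\psi_{\alpha\beta}(x_\alpha,x_\beta)=\phi_{\alpha\beta}(x_\alpha,x_\beta).
\end{equation}
Here $\phi_{\alpha\beta}$ is a polynomial map of degree at most $d$. It is determined by $X,Y,z$ and the maps $\psi_{\alpha'\beta'}$ with $(\alpha',\beta')\notin X\times Y$.

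Let $\Gamma_z$ be the bipartite graph between $\bigcup_{\alpha\in X}V_\alpha$ and $\bigcup_{\beta\in Y}V_\beta$ whose edges are the pairs satisfying \eqref{pair}.

\begin{mylem}\label{nopower}
There is an $s$, independent of $q$, such that with probability at least $1-\frac12q^{-ap^2}$ none of the graphs $\Gamma_z$ contains $(\Phi^+)^s$.
\end{mylem}

\paragraph*{Proof:}
We follow the moment argument of \cite{BC}. Fix $X,Y,z$, the images of the roots of $\Phi^+$, and the part to which each non-root is sent. Let $\mathcal C$ be the set of copies of $\Phi^+$ in $\Gamma_z$ that respect these choices.

Condition on the maps $\psi_{\alpha'\beta'}$ with $(\alpha',\beta')\notin X\times Y$. By Lemma \ref{interp}, any $j\le d$ distinct potential edges of $\Gamma_z$ are all present with probability $q^{-aj}$.

Consider an $h$-tuple of potential copies whose union has $w$ vertices besides the roots. There are $O(q^{bw})$ such tuples. Add the copies one at a time. The vertices that a copy adds are the image of a set $S$ of non-roots, and the at least $|S|/\theta$ edges at those vertices are new. So the union has at least $bw/a$ edges, and it is present with probability at most $q^{-bw}$. Hence $\mathbb E|\mathcal C|^h=O(1)$.

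The edges of a copy are described by the equations \eqref{pair}. Injectivity removes a union of boundedly many affine subspaces. So Lemma \ref{dich} gives a constant $c$ such that $|\mathcal C|\le c$ or $|\mathcal C|\ge q/2$. By Markov's inequality, $\mathbb P(|\mathcal C|>c)=O(q^{-h})$.

There are $O(q^{b(k+|\Phi^+|)})$ initial choices. Thus, with probability $1-O(q^{-ap^2-1})$, all of them have $|\mathcal C|\le c$. In that case no $\Gamma_z$ contains $(\Phi^+)^s$ for $s>c(2p)^{|\Phi^+|}$. \hfill$\Box$

\medskip
We use this $s$ in the definition of $H$. Since $e(P)\le q^{bk}$ always, some outcome satisfies the conclusion of Lemma \ref{nopower} and has $e(P)\ge\frac12q^{bk-ap^2}$.

Suppose that this $P$ contains $F$. By Lemma \ref{cut}, some gadget has one of $X,Y$ in parts of $A$ and the other in parts of $B$. Let $z$ be the image of its set $Z$. Every edge of $H$, every pair in $H_1\times Y$ and every pair in $H_2\times X$ lies in an edge of $P$ together with $z$. Each of these pairs has one end in the parts of $X$ and the other in the parts of $Y$. They therefore form a copy of $(\Phi^+)^s$ in $\Gamma_z$, a contradiction.

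So $P$ is $F$-free, has $kq^b$ vertices, and has at least $\frac12(q^b)^{k-r}$ edges. By Bertrand's postulate, $\ex(n,F)=\Omega(n^{k-r})$. \hfill$\Box$

\section{The upper bound}

We first count the edges of a $2p$-partite $2p$-graph $L$ in which no gadget can be started. Write its edges as pairs $(x,y)$ of $p$-tuples, and put
\[
A_i(y)=\{x'_i:(x',y)\in L\},\qquad B_j(x)=\{y'_j:(x,y')\in L\}.
\]
For $(x,y)\in L$, let $\Gamma_{ij}(x,y)$ be the bipartite graph between $A_i(y)$ and $B_j(x)$ in which two vertices are adjacent if some edge of $L$ contains both.

The next lemma is a hypergraph form of the reduction theorem of Erd\H os and Simonovits \cite{ES}, which corresponds to $p=1$.

\paragraph{An entropy inequality}

\begin{mylem}\label{core}
Let $p\ge2$ and $0<\varepsilon<1$, and let $H'$ be a graph with $\ex(N,H')=O(N^{2-\varepsilon})$. Suppose that the parts of $L$ have size at most $n$ and that all the graphs $\Gamma_{ij}(x,y)$ are $H'$-free. Then $e(L)=O(n^{p+p/(1+p\varepsilon)})$.
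\end{mylem}

\paragraph*{Proof:}
Put $D_0=n^{1/(1+p\varepsilon)}$. The \emph{scale} of an edge $(x,y)$ is the power of two $D$ such that the largest of the $2p$ numbers $|A_i(y)|,|B_j(x)|$ lies in $[D,2D)$. At most $n^p(2D_0)^p$ edges have scale at most $D_0$. We show that for $D>D_0$, the number of edges of scale $D$ is
\begin{equation}\label{scale}
O\big(n^pD_0^p\,(D_0/D)^{1/4}\big).
\end{equation}
Summing over $D$ then proves the lemma.

By symmetry, and at the cost of a factor $2p$, we need only count the edges of scale $D$ with $|B_j(x)|\ge D$, for one fixed $j$. Fix $y$, and let $\mathcal X$ be the set of $x$ for which $(x,y)$ is such an edge. We may assume that $\mathcal X\neq\emptyset$, so that $|A_i(y)|<2D$ for all $i$.

Choose $x\in\mathcal X$ uniformly, and then choose $v\in B_j(x)$ uniformly. Then $\mathbb H(v)\le\log n$ and $\mathbb H(v\mid x)\ge\log D$, so
\begin{equation}\label{chain}
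\sum_{i=1}^p\mathbb I(x_i;v\mid x_1,\dots,x_{i-1})=\mathbb I(x;v)\le\log(n/D).
\end{equation}

Fix $i$ and condition on values of $x_1,\dots,x_{i-1}$. Let $\omega$ be the conditional law of $v$. For $u\in A_i(y)$, let $N(u)$ be the set of vertices that share an edge of $L$ with $u$.

Take any $t$ vertices of $A_i(y)$ and any $x\in\mathcal X$. As $t\le2|B_j(x)|$, we can split $B_j(x)$ into at most $3|B_j(x)|/t$ blocks of size at most $t$. Since $\Gamma_{ij}(x,y)$ is $H'$-free, the $t$ vertices send $O(t^{2-\varepsilon})$ edges to each block. So they send $O(t^{1-\varepsilon}|B_j(x)|)$ edges to $B_j(x)$. Now $\omega$ is an average of uniform distributions on the sets $B_j(x)$, so the sum of $\omega(N(u))$ over the $t$ vertices is $O(t^{1-\varepsilon})$.

List $A_i(y)$ in decreasing order of $\omega(N(u))$, and let $t(u)$ be the position of $u$ in the list. We have shown that $\omega(N(u))=O(t(u)^{-\varepsilon})$. Given $x_i=u$, the law of $v$ is supported on $N(u)$, so its relative entropy with respect to $\omega$ is at least $-\log\omega(N(u))$. Hence, still under the conditioning,
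\[
\mathbb I(x_i;v)\ge\varepsilon\,\mathbb E\log t(x_i)-O(1).
\]
Let $\lambda=1-1/(2p)$. Gibbs' inequality, applied with the distribution proportional to $t(u)^{-\lambda}$, gives
\[
\mathbb H(x_i)\le\lambda\,\mathbb E\log t(x_i)+\log\sum_{t\le2D}t^{-\lambda}
\le\frac\lambda\varepsilon\,\mathbb I(x_i;v)+(1-\lambda)\log D+O(1).
\]

Average over the conditioning, sum over $i$, and use \eqref{chain} and $n=D_0^{1+p\varepsilon}$:
\[
\log|\mathcal X|\le\frac\lambda\varepsilon\log\frac nD+p(1-\lambda)\log D+O(1)
=p\log D_0-\Big(\frac\lambda\varepsilon-\frac12\Big)\log\frac D{D_0}+O(1).
\]
Since $\lambda/\varepsilon\ge3/4$ and there are at most $n^p$ choices of $y$, we obtain \eqref{scale}. \hfill$\Box$

\paragraph{Finding gadgets\\}
Take a $k$-partite $k$-graph with parts of size at most $n$ and at least $Cn^{k-r}$ edges, where $C$ is a large constant. We must find $F$ in it.

Let $X,Y\subseteq[k]$ be disjoint $p$-sets. An edge $E$ is \emph{$(X,Y)$-rich} if the host contains $|F|$ gadgets, disjoint outside $E$, that are attached to $E$ and its vertices in the parts $X$ and $Y$, in that order.

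Pass to a constant proportion of the edges that are all rich for exactly the same pairs, and call these pairs \emph{rich}. Then apply Lemma \ref{delta} with $M=|F|^2$ to get a homogeneous subgraph $G$. By the choice of $C$, we may assume that $e(G)/n^{k-r}$ exceeds any given constant.

Call a set of parts \emph{flexible} if all its $(p-1)$-subsets belong to $\M$.

\begin{mylem}\label{rich}
If $X$ and $Y$ are disjoint flexible $p$-sets, then $(X,Y)$ or $(Y,X)$ is rich.
\end{mylem}

\paragraph*{Proof:}
Let $H'$ consist of $2|F|+1$ disjoint copies of $H$. Then $\ex(N,H')\le\ex(N,H)+O(N)=O(N^{2-\varepsilon})$. By averaging, some tuple $z$ in the parts outside $X\cup Y$ lies in at least $e(G)/n^{k-2p}$ edges of $G$. Removing $z$ from them gives a $2p$-partite $2p$-graph $L$. By Lemma \ref{core} and \eqref{param}, some $\Gamma_{ij}(x,y)$ contains $H'$. Here we index $i$ by $X$ and $j$ by $Y$.

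Discard the copies of $H$ that contain $x_i$ or $y_j$. Since $H$ is connected, $|F|$ of the remaining copies have $H_1$ in the same part. Say that this is part $i$; the other case gives $(Y,X)$ in the same way.

Each edge $uv$ of these copies lies in an edge of $G$ containing $z$, and we refresh $(X\setminus\{i\})\cup(Y\setminus\{j\})$ in that edge. Each $u\in H_1$ lies in an edge containing $z$ and $y$, and we refresh $X\setminus\{i\}$. Each $v\in H_2$ lies in an edge containing $z$ and $x$, and we refresh $Y\setminus\{j\}$. Doing this one edge at a time, always avoiding the vertices already used, produces $|F|$ gadgets on the edge $(z,x,y)$. \hfill$\Box$

\begin{mylem}\label{path}
If $k$ is large in terms of $p$, there are disjoint flexible sets $Q_1,\dots,Q_m\subseteq[k]$ of size $4p-3$ with the following property. For each $i<m$, either $(X,Y)$ is rich for all $p$-sets $X\subseteq Q_i$, $Y\subseteq Q_{i+1}$, or $(Y,X)$ is rich for all of them.
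\end{mylem}

\paragraph*{Proof:}
First, every large enough set of parts contains a large flexible set. Indeed, Ramsey's theorem gives a large subset $S$ in which, for each $j\le p-1$, either all $j$-subsets or none belong to $\M$. Since $e(G)>n^{k-r}\ge n^{k-(p-1)}$, \eqref{null} shows that all of them do for some $1\le j\le p-1$. As $\M$ is union-closed, $S$ is flexible.

Choose $N_1$ so that every $2$-colouring of the $p$-subsets of an $N_1$-set has a monochromatic set of size $4p-3$. Choose $N_2$ so that every colouring of the $p$-subsets of $N_2$ parts with $2^{\binom{N_1}p}$ colours has a monochromatic flexible set of size $N_1$. Both numbers depend only on $p$. Let $k$ be large enough that $k-m(4p-3)\ge N_1+N_2$.

Start with any flexible $N_1$-set $S_1$. Suppose we have $Q_1,\dots,Q_{i-1}$ and a flexible $N_1$-set $S_i$ disjoint from them. Colour each $p$-set $Y$ of the other parts by the collection of $p$-sets $X\subseteq S_i$ for which $(X,Y)$ is rich. Let $S_{i+1}$ be a monochromatic flexible $N_1$-set.

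For $X\subseteq S_i$ and $Y\subseteq S_{i+1}$, the richness of $(X,Y)$ now depends only on $X$. So we can choose $Q_i\subseteq S_i$ on which it is constant. The rest of $S_i$ becomes available again. Finally, let $Q_m$ be any $(4p-3)$-subset of $S_m$. Since $Q_{i+1}\subseteq S_{i+1}$, Lemma \ref{rich} gives the stated property. \hfill$\Box$

\paragraph{Completing the embedding\\}
Map $E_0$ to any edge of $G$, sending each set $Q_i$ of $F$ to the parts $Q_i$ of Lemma \ref{path}. The set $Q_i\cup Q_{i+1}$ belongs to $\M$, so we can refresh it to obtain the edge $E_i$. Place $Q_i'$ in the parts $Q_i$ if the first alternative of Lemma \ref{path} holds, and in the parts $Q_{i+1}$ otherwise.

For each gadget that $F$ requires on $E_i$, the corresponding pair is rich. So there are $|F|$ candidates, disjoint outside $E_i$, and one of them avoids the other vertices used so far. This embeds $F$. Hence $\ex(n,F)=O(n^{k-r})$, and Theorem \ref{main} follows. \hfill$\Box$

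\section{The case where $r$ is proportional to $k$}

We now prove Theorem \ref{linear}. In this section put
\[
\nu=\lfloor r\rfloor,\qquad\theta=r-\nu,\qquad c=2\lceil1/\theta\rceil+3 .
\]
Since $c\le7/\theta$, the hypothesis gives $k\ge6\nu c+2$. Let $H$ be a connected graph with $\ex(n,H)=\Theta(n^{2-\theta})$, as given by Theorem \ref{graphs}.

\paragraph{The hypergraph\\}
Start with an edge $E_0=T\cup\Lambda\cup R$, where $|T|=\nu$, $|\Lambda|=\nu(c-1)$ and $|R|=k-\nu c$. Fix $Q\subseteq R$ of size $\lceil|R|/2\rceil+1$.

For each pair $\{x,y\}\subseteq Q$, take a copy of $H$ on new vertices. For each of its edges $uv$, add the edge $E=T\cup\Lambda_E\cup R_E$, where $\Lambda_E$ consists of $|\Lambda|$ new vertices and $R_E=(R\setminus\{x,y\})\cup\{u,v\}$. These edges and $E_0$ are the \emph{main} edges; we put $\Lambda_{E_0}=\Lambda$ and $R_{E_0}=R$.

Finally, for each main edge $E$ and each $J\subseteq R_E$ with $|J|<c$, add a \emph{guard} edge made of $T\cup\Lambda_E\cup J$ and new vertices. Call the result $F$.

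\paragraph{The lower bound\\}
Take $k$ parts, each a copy of $\mathbb Z_n$. Split $[k]$ into sets $C_1,\dots,C_\nu$ of size $c$, and two sets $A,B$ whose sizes differ by at most one. Let $\Gamma$ be an $H$-free bipartite graph between two copies of $\mathbb Z_n$, with $\Omega(n^{2-\theta})$ edges.

Let $(x_1,\dots,x_k)$ be an edge if $\sum_{i\in C_j}x_i=0$ for every $j$ and $(\sum_{i\in A}x_i,\sum_{i\in B}x_i)$ is an edge of $\Gamma$. This gives $n^{k-\nu-2}e(\Gamma)=\Omega(n^{k-r})$ edges.

Suppose that $F$ is present, and that for some main edge $E$ the set $R_E$ has vertices in the parts of $C_j$. Let $J$ consist of all but one of those vertices. The guard edge for $J$ agrees with $E$ in exactly $c-1$ parts of $C_j$, which the equation for $C_j$ forbids. So every $R_E$ occupies exactly the parts $A\cup B$.

By its size, $Q$ has a vertex $x$ in a part of $A$ and a vertex $y$ in a part of $B$. The copy of $H$ belonging to $\{x,y\}$ lies in these two parts, and all of its main edges agree on the rest of $A\cup B$. It therefore lies in a translate of $\Gamma$, a contradiction.

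\paragraph{Closed sets of a given size\\}
The next lemma adapts the argument behind the sunflower theorem of Frankl and F\"uredi \cite{FF85,FF87}; see also \cite{BBS}. A \emph{closure operator} is a map on subsets that is monotone, idempotent and satisfies $A\subseteq\cl(A)$.

\begin{mylem}\label{size}
Let $\cl$ be a closure operator on a finite set $V$. Let $B\subseteq V$, and let $d,t\ge0$ be integers with $|B|+d\le t\le|V|-d-1$. Suppose that $|\cl(A)|\le|A|+d$ whenever $|A|\le t+1$. Then some closed set of size exactly $t$ contains $B$.
\end{mylem}

\paragraph*{Proof:}
We use a theorem of Frankl and Katona \cite{FK}. Suppose that $D_1,\dots,D_w$ are sets, and that for each $i\ge1$ no $i$ of them have an intersection of size $i-1$. Then their union has at least $w$ elements.

(To see this, let $y\in D_j$ lie in $\deg y$ of the sets. Induction, applied to the sets $(D_l\cap D_j)\setminus\{y\}$ with $l\ne j$ and $y\in D_l$, gives $\deg y\le|D_j|$. No $D_j$ is empty, so $w=\sum_j\sum_{y\in D_j}1/|D_j|\le\sum_y1$.)

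Put $w=t-|B|+1>d$. Take $S^+\subseteq V\setminus B$ of size $w+d$, and a minimal $S'\subseteq S^+$ with $S^+\subseteq\cl(B\cup S')$. The hypothesis forces $|S'|\ge w$, so we can choose a $w$-set $S\subseteq S'$. By minimality, for each $x\in S$ we have
\[
\cl(B\cup S\setminus\{x\})=B\cup(S\setminus\{x\})\cup D_x,\quad\text{where } D_x\subseteq\cl(B\cup S)\setminus(B\cup S).
\]
The union of the sets $D_x$ has at most $d<w$ elements. So for some $i$, there are $i$ of them whose intersection has size $i-1$. The corresponding closed sets intersect in $|B|+(w-i)+(i-1)=t$ elements. \hfill$\Box$

\paragraph{The upper bound\\}
Choose $K\ge1$ so that every non-empty graph on at most $2n$ vertices with minimum degree above $\tau=Kn^{1-\theta}$ contains a copy of $H$ avoiding any $|F|$ given vertices. By Lemma \ref{delta}, with this $\tau$ and $M=|F|$, it is enough to find $F$ in a homogeneous $G$ with $e(G)>K^kn^{k-r}$.

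For $A\subseteq[k]$, let $\cl(A)$ be the complement of the union of all members of $\M$ disjoint from $A$. This is a closure operator, and its closed sets are the complements of the members of $\M$. Edges that agree on $A$ also agree on $\cl(A)$.

Let $\exc(S)$ be the largest value of $|S|-|A|$ over sets with $A\subseteq S\subseteq\cl(A)$. The edges have at most $n^{|S|-\exc(S)}$ different restrictions to $S$. Hence $\exc(S)\le\nu$ for all $S$. Among the sets of size at most $2\nu c+1$, let $S_0$ maximise $\exc$, and put $f=\exc(S_0)$.

\emph{Step 1: removing thin parts.} Choose distinct $v_1,v_2,\ldots\notin S_0$, for as long as possible, so that each pair $(\{v_1,\dots,v_{i-1}\},v_i)$ is thin. Let $B_0$ be the set of parts chosen. Count the edges by choosing their vertices in $S_0$ first, and those in $B_0$ last and in reverse order. This gives
\[
e(G)\le n^{k-f}(Kn^{-\theta})^{|B_0|}.
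\]
So $|B_0|\theta<r-f$, and hence $|B_0|\le(\nu-f)\lceil1/\theta\rceil$.

For each $v\notin S_0\cup B_0$, the pair $(B_0,v)$ is thick. Let $D_v$ be the largest member of $\M$ inside $B_0\cup\{v\}$. At most $|B_0|$ of these sets suffice to cover $B_0\cap\bigcup_vD_v$; let $B$ be their union. Then
\[
B\in\M,\qquad|B|\le2|B_0|\le(\nu-f)(c-3).
\]
Edges that agree outside $B_0\cup\{v\}$ differ only within $D_v\subseteq B\cup\{v\}$. So $(B,v)$ is thick for every $v\notin S_0\cup B_0\cup B$.

\emph{Step 2: making room for the guards.} Call $X\subseteq[k]$ \emph{guarded} if $X\cup J$ is closed whenever $|J|<c$. Intersections of guarded sets are guarded. So taking the smallest guarded superset is a closure operator, which we denote by $\cl^*$.

We claim that $|\cl^*(A)|\le|A|+cf$ whenever $|A|\le\nu c+1$. Start with $X=A$. While $X$ is not guarded, choose $J$ disjoint from $X$ with $|J|<c$, and an element $u\in\cl(X\cup J)\setminus(X\cup J)$, and add $J\cup\{u\}$ to $X$. After $i$ steps, $|X|\le|A|+ci$ and $\exc(X)\ge i$. Thus $i\le\nu$, so $|X|\le2\nu c+1$, and then $i\le f$ by the choice of $S_0$. This proves the claim.

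Since $|B|+cf\le\nu c$, Lemma \ref{size} for $\cl^*$, with $d=cf$ and $t=\nu c$, gives a guarded set $X\supseteq B$ of size $\nu c$. Put $R=[k]\setminus X$.

Now apply Lemma \ref{size} to $\cl$ on the closed set $[k]\setminus B$, with $R$ in place of $B$, $d=\nu$ and $t=|R|+\nu$. This is allowed because $|X\setminus B|\ge3\nu\ge2\nu+1$. We obtain a $\nu$-set $T\subseteq X\setminus B$ such that $T\cup R$ is closed. Then $\Lambda=X\setminus T$ belongs to $\M$ and contains $B$.

\emph{Step 3: the embedding.} Since $k\ge6\nu c+2$,
\[
|R\setminus(S_0\cup B_0)|\ge|R|-(2\nu c+1)-\nu(c-3)/2\ge(|R|+3)/2 .
\]
So we can choose $Q\subseteq R\setminus(S_0\cup B_0)$ of size $\lceil|R|/2\rceil+1$. Map $E_0$ to any edge of $G$, sending $T,\Lambda,R,Q$ to the sets of parts with the same names.

Let $x,y\in Q$ be distinct. Consider the edges of $G$ that agree with $E_0$ outside $\Lambda\cup\{x,y\}$, and the graph they form between parts $x$ and $y$. Both $(B,x)$ and $(B,y)$ are thick and $B\subseteq\Lambda$, so this graph has minimum degree above $\tau$. It therefore contains a copy of $H$ on unused vertices. Refreshing $\Lambda$ for each edge of this copy gives the main edges.

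Since $X$ is guarded, $R\setminus J\in\M$ whenever $|J|<c$. Refreshing these sets gives the guard edges. So $G$ contains $F$, and Theorem \ref{linear} follows. \hfill$\Box$

\section{The case where $r$ is close to $k/2$}

\paragraph*{Proof of Theorem \ref{gap}:}
Let $m=\lfloor k/2\rfloor$, and suppose that $\ex(n,F)$ is not $\Omega(n^{m+1})$. Then $F$ appears in any construction that has $\Omega(n^{m+1})$ edges, for a suitable $n$. We may ignore isolated vertices. Let $T$ be the intersection of all edges of $F$.

The $k$-sets through $k-m-1$ fixed vertices form such a construction, so $|T|\ge k-m-1$. A maximal family of $k$-sets, any two of which share at most $m$ vertices, is another. So any two edges of $F$ share at most $m$ vertices.

If $F$ is a sunflower, then $k-m-1\le|T|\le m$, and \cite{FF87} gives $\ex(n,F)=\Theta(n^m)$. Otherwise $k=2m$, $|T|=m-1$, and some two edges $E,E'$ share exactly $m$ vertices.

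Suppose that $m\ge3$. Take $2m$ copies of a large prime field as parts. Let the edges be the tuples whose first $m$ coordinates sum to zero and whose last $m$ form an arithmetic progression, possibly constant. This construction has $\Omega(n^{m+1})$ edges, so it contains $F$.

Two of its edges agree in $m$ or at most $m-2$ of the first $m$ parts, and in $m$ or at most one of the last $m$. So $E\cap E'$ fills one of the two halves. Some edge of $F$ contains $T$ but not all of $E\cap E'$. It agrees with $E$ in exactly $m-1$ parts of that half, which is impossible.

So $k=4$ and $T=\{w\}$. The tuples with $x_3=x_4$ form a $4$-partite construction with $\Omega(n^3)$ edges, which must contain $F$. As $|T|=1$, the vertex $w$ is not in part $3$ or $4$. Two edges of $F$ with the same vertex in either of those parts would share three vertices. Hence every edge of $F$ consists of $w$, a second vertex, and two vertices of degree one.

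The $4$-sets through two fixed vertices give $\ex(n,F)=\Omega(n^2)$. For the upper bound, let $G$ be homogeneous with more than $n^2$ edges. By \eqref{null}, every pair of parts contains a non-empty member of $\M$. We claim that $\M$ has members $D'\subset D$ of sizes $2$ and $3$.

If $\M$ contains no singleton, then it contains all pairs, and the claim is clear. If $\{a\}\in\M$, then two of the other three singletons are both in $\M$ or both outside it. In either case their union $D'$ is in $\M$, and we take $D=D'\cup\{a\}$.

Now place $w$ in the part outside $D$. Refreshing $D$ gives new second vertices, and refreshing $D'$ gives further edges through each of them. So $G$ contains $F$, and $\ex(n,F)=\Theta(n^2)$. \hfill$\Box$

\paragraph*{Proof of Theorem \ref{five}:}
A sunflower realises $r=2$, so write $r=2-\gamma$ with $0<\gamma\le3/4$. Take $\Phi$ from Theorem \ref{graphs} with $\varepsilon=1-\gamma$, and put $H=\Phi^s$. Let $H^*$ be the $3$-graph obtained by adding one common vertex $w$ to all edges of $H$. Liu and Dai \cite{LD} prove that $\ex(n,H^*)=\Theta(n^{2+\gamma})$ for a suitable $s$. Form the $5$-graph $F$ by adding two new vertices to each edge of $H^*$.

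For the lower bound, take an extremal $H^*$-free $3$-graph and $n$ disjoint pairs of new vertices. The unions of an edge and a pair give $\Omega(n^{3+\gamma})$ edges. In a copy of $F$, the two vertices of any pair that is used lie in exactly the same edges. Since $H$ is connected and is not a star, they both have degree one in $F$. Deleting the pairs therefore leaves a copy of $H^*$, a contradiction.

For the upper bound, let $G$ be homogeneous and $F$-free, with more than $n^3$ edges. Suppose first that two singletons, say $\{4\}$ and $\{5\}$, are not in $\M$. Then $\{4,5\}\in\M$ by \eqref{null}. So the edges through any vertex of part $1$ form an $H$-free graph between parts $2$ and $3$. An edge is determined by its first four vertices, so $e(G)\le n^2\ex(2n,H)=O(n^{3+\gamma})$.

Otherwise we may assume that every subset of $\{2,3,4,5\}$ is in $\M$. Fix a vertex of part $1$. The pairs of other vertices that lie in an edge with it then form an $H$-free graph. Every $H$-free graph on $N$ vertices can be ordered so that each vertex has $O(N^\gamma)$ later neighbours. Applying this three times, in successive neighbourhoods, shows that our graph has $O(n^{1+\gamma+\gamma^2+\gamma^3})$ copies of $K_4$. (Counting cliques in this setting goes back to work on expansions such as \cite{KMV}.) Since $\gamma^2+\gamma^3\le1$, we again get $e(G)=O(n^{3+\gamma})$. \hfill$\Box$

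\paragraph*{Remarks:\\}
For $k\ge3$, Theorem \ref{gap} confines the $k$-realisable numbers to $[0,\lceil k/2\rceil-1]\cup\{\lceil k/2\rceil\}$. It is natural to ask whether every rational in this set is $k$-realisable. The answer is yes for $k=3$ and $k=4$, and we have neither proved nor disproved it for any larger $k$. The first open case is $k=5$ with $1<r<5/4$.

A weaker question is whether $k_0$ in Theorem \ref{main} can be taken linear in $r_0$. Theorem \ref{gap} shows that this order would be optimal, and Theorem \ref{linear} achieves it for all $r$ whose fractional part is bounded away from zero.

\end{document}
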